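\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Pk}{\mathcal{P}}

\title{Proportional Clustering in Euclidean Spaces with Factor Less than Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In 2019, Chen, Fain, Lyu, and Munagala introduced proportional clustering,
which can be read as a competitive location problem.
A leader opens $k$ facilities for $n$ customers, and a follower then opens one.
A customer switches to the follower only if this shortens his trip
by a factor of more than $\rho$.
The leader's solution is $\rho$-proportional if the follower
can never attract $n/k$ customers.
For facilities located freely in $\Rd$, Micha and Shah proved in 2020 that
the best factor that can be guaranteed lies between $2/\sqrt3\approx1.155$ and $2$,
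and left the gap open.

In this paper, we show that neither bound is the answer in any dimension $d\ge2$:
the best factor is at least $(3+\sqrt5)/4\approx1.309$ and at most $2-1/(5000d)$.
The upper bound holds for every $k$, for weighted customers,
and with the follower held to a share of $1/(k+1)$.
Independently of the dimension, we also obtain the factor $2-\mathrm{\Omega}(1/\log k)$,
and the factor $2-\mathrm{\Omega}(1/\log(1/\varepsilon))$ for all $k$
when the follower is allowed a share of $(1+\varepsilon)/(k+1)$.
\end{abstract}

\section{Introduction}\label{sec_intro}

Competitive facility location goes back to Hotelling's
model of two sellers on a line \cite{Hotelling}.
Its leader-follower form is due to Drezner \cite{Drezner} and Hakimi \cite{Hakimi}.
In the \emph{$(1|k)$-centroid} problem, the \emph{leader} opens $k$ facilities,
the \emph{follower} answers with one,
and every customer goes to a nearest facility.
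The leader wants to lose as little buying power as possible.
With $k$ of the $k+1$ facilities in hand,
he might hope to hold the follower to a share of $1/(k+1)$.
This is impossible already for three customers on the plane and $k=1$.
It becomes possible if customers are somewhat loyal,
and switch only when the follower is more than $\rho$ times closer.
The question is how small $\rho$ can be.

Chen, Fain, Lyu, and Munagala \cite{Chen} arrived at this question
in the study of fair clustering.
They call a set of $k$ facilities \emph{$\rho$-proportional} if no $n/k$ of the $n$ customers
can all gain a factor of more than $\rho$ from one new facility.
They showed that a greedy algorithm attains $\rho=1+\sqrt2$ in every metric space,
and that no factor below $2$ is attainable in this generality.
Recent progress on general metric spaces can be found in \cite{Cookson-1,Cookson-2}.

Micha and Shah \cite{Micha} studied the Euclidean case,
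in which both players may use any point of $\Rd$.
Let $\rho_d$ be the infimum of the factors that can be guaranteed
in $\Rd$ for all $n$ and $k$.
They proved that the greedy algorithm gives $\rho_d\le2$,
that $\rho_d\ge2/\sqrt3$ for $d\ge2$, and left the gap as an open problem.
More is known for a single facility that has to keep half of the market.
This is the $\beta$-plurality problem with $\beta=1/\rho$,
as pointed out by Kellerhals and Peters \cite{Kellerhals}.
Aronov, de Berg, Gudmundsson, and Horton \cite{Aronov}
showed that $2/\sqrt3$ is the exact factor for this problem on the plane,
and Filtser and Filtser \cite{Filtser} obtained a factor below $1.8$ in every dimension.
For arbitrary $k$, to our knowledge, neither bound of Micha and Shah
has been improved, even on the plane.

In this paper, we improve both bounds by proving that
\[
  \frac{3+\sqrt5}{4}\;\le\;\rho_d\;\le\;2-\frac{1}{5000\,d}
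  \qquad\text{for every } d\ge2 .
\]
Thus the factor $2$ is not optimal in any Euclidean space,
and the planar single-facility factor $2/\sqrt3$ does not extend to several facilities.
The gain over $2$ is numerically small,
and we do not determine the exact value of $\rho_d$.
Our method also gives bounds independent of $d$, stated in Theorem \ref{thm_upper}.

Our starting point is an idea of Yu, Lin, and Lee \cite{Yu}
for the $(1|1)$-centroid problem with a distance constraint.
They examine the directions of all best replies to a given facility.
If these directions surround the facility, it is optimal.
Otherwise they define a \emph{wedge} that contains every better location.
We apply the same kind of dichotomy to each of $k$ facilities.
If the dangerous replies to a facility lie in a narrow cone,
we move the facility slightly into the cone.
If not, two of these replies attract disjoint sets of customers,
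which have enough buying power to justify two facilities in place of one.
The difficulty is that such an exchange disturbs other facilities,
which may serve customers at any scale of distance.
We control this by a potential function.
Exchanges of one set for several are standard in set packing \cite{Hurkens},
and guiding them by a power of the weights is an idea of Berman \cite{Berman}.

The remaining sections are arranged as follows.
Section \ref{sec_prelim} defines the problem and reviews the argument for the factor $2$.
Section \ref{sec_local} studies the follower's replies near one and two facilities.
Section \ref{sec_global} uses these local results to locate all $k$ facilities,
and then proves the lower bound.
Section \ref{sec_conclusion} contains concluding remarks.

\section{Notations and Preliminary Results}\label{sec_prelim}

Let $V\subset\Rd$ be a finite set of customers.
Each $v\in V$ has a positive weight $w(v)$,
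and customers at the same point are merged by adding their weights.
For $S\subseteq V$, we write $W(S)=\sum_{v\in S}w(v)$.
The Euclidean norm and inner product are denoted by
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

Let $\rho>1$.
A point $y$ \emph{captures} a customer $v$ from a facility $x$ if
\[
   \rho\,\|v-y\|<\|v-x\| .
\]
It captures a set of customers from a set $X$ of facilities
if it captures each of them from each facility in $X$.
The \emph{weight loss} $W^*_\rho(X)$ is the largest weight of
a set of customers that a single point $y\in\Rd$ captures from $X$.
It does not increase when $\rho$ grows or when facilities are added to $X$.
A set $X$ of $k$ facilities is $\rho$-proportional if $W^*_\rho(X)<W(V)/k$.

Fix an integer $k\ge1$ and a real number $\varepsilon\ge0$, and let
\[
   Q=\frac{W(V)}{k+1}.
\]
Our goal is to find at most $k$ facilities with weight loss at most $(1+\varepsilon)Q$.
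The main case is $\varepsilon=0$, in which this goal implies $\rho$-proportionality.

Let $V_0$ be the set of customers of weight greater than $Q$.
We always open a facility at each of them, so that they are never captured.
A \emph{coalition} is an inclusion-minimal set $U\subseteq V\setminus V_0$
with $W(U)>(1+\varepsilon)Q$.
The goal is reached as soon as no point captures a coalition.
Since $W(V)=(k+1)Q$, we have the following.

\begin{property}\label{pro_budget}
There are at most $k-|V_0|$ pairwise disjoint subsets of $V\setminus V_0$
that each have weight greater than $Q$.
\end{property}

For a coalition $U$, let $c(U)$ and $r(U)$ be the center and the radius
of its smallest enclosing ball.
A coalition contains at least two points, so $r(U)>0$.

\subsection{Previous approaches}\label{ssec_previous}

In this subsection, we recall why the factor $2$ is attainable.
The argument rests on Apollonius balls, as in \cite{Filtser,Micha},
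and we record its steps in the form needed later.
For two distinct points $x$ and $y$, let
\begin{equation}\label{eq_apollonius}
   a=y+\frac{y-x}{\rho^2-1},\qquad t=\frac{\rho\,\|y-x\|}{\rho^2-1}.
\end{equation}
Then $\|a-x\|=\rho t$, and expanding the squares gives
\[
  \rho^2\|v-y\|^2-\|v-x\|^2=(\rho^2-1)\bigl(\|v-a\|^2-t^2\bigr).
\]
Hence $y$ captures $v$ from $x$ if and only if $\|v-a\|<t$.

\begin{lemma}\label{lem_basic}
Suppose that $y$ captures a coalition $U$ from $x$.
Let $c=c(U)$ and $r=r(U)$, and let $a$ and $t$ be given by \eqref{eq_apollonius}. Then
\begin{enumerate}[(a)]
  \item $t\ge r$ and $\|a-c\|\le\sqrt{t^2-r^2}$;
  \item $\|v-x\|>(\rho-1)\,t$ for every $v\in U$;
  \item $\|c-x\|\ge\sqrt{\rho^2-1}\;r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The center of a smallest enclosing ball is a convex combination
$c=\sum_i\lambda_iv_i$ of points $v_i\in U$ with $\|v_i-c\|=r$.
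Therefore
\[
  t^2\ge\sum_i\lambda_i\|v_i-a\|^2=r^2+\|a-c\|^2,
\]
which is (a).
For (b), we have $\|v-x\|\ge\|a-x\|-\|v-a\|>\rho t-t$.
For (c), the Cauchy--Schwarz inequality gives
$\sqrt{t^2-r^2}+\sqrt{\rho^2-1}\,r\le\rho t$,
while (a) gives $\|c-x\|\ge\rho t-\sqrt{t^2-r^2}$.
\qed
\end{proof}

Now select coalitions greedily, each time taking one of smallest radius
among those disjoint from all earlier ones,
and open a facility at the center of each.
By Property \ref{pro_budget}, at most $k$ facilities are opened in total.
Every coalition $U$ shares a customer $v$ with a selected coalition of radius at most $r(U)$.
So some facility $x$ satisfies $\|v-x\|\le r(U)$.
If $U$ is captured, Lemma \ref{lem_basic}(a) and (b) give
$r(U)>(\rho-1)\,r(U)$, that is, $\rho<2$.
This yields the known bound.

\begin{theorem}{\rm\cite{Micha}}
Every instance in $\Rd$ has a $2$-proportional solution.
\end{theorem}

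The following example shows the obstacle to doing better.
Four customers lie at $-3,-1,1,3$ on a line, and any two of them form a coalition.
If $\{-1,1\}$ is selected and a facility is opened at $0$,
the points $3/2$ and $-3/2$ capture $\{1,3\}$ and $\{-3,-1\}$, respectively, for every $\rho<2$.
These replies come from opposite directions, so moving the facility does not help.
However, the two captured coalitions are disjoint,
and both could have been selected instead of $\{-1,1\}$.
We will show that, in general, either a move or such an exchange is available.

\section{Local Structure of the Follower's Replies}\label{sec_local}

In this section, we show that the inequalities of Lemma \ref{lem_basic}
leave the follower very little freedom when $\rho$ is close to $2$.
Subsection \ref{ssec_one} considers one facility,
and Subsection \ref{ssec_two} considers two.

We first fix the parameters, which stay in force until the end of Subsection \ref{ssec_locate}.
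With the convention $1/0=\infty$, let
\begin{gather*}
  N=\min\Bigl\{k,\;2\cdot5^d,\;2+\frac1\varepsilon\Bigr\},\qquad
  \alpha=34\ln(25N),\qquad \delta=\frac1{40\alpha},\\
  \rho=2-\delta,\qquad \mu=20\delta,\qquad \kappa=\frac{1+\mu}{1-\delta}.
\end{gather*}
Here $\alpha$ will be the exponent of the potential function,
and $\mu$ the relative distance by which a facility is moved.

\begin{property}\label{pro_numbers}
The parameters satisfy the following conditions:
\begin{enumerate}[(a)]
  \item $\delta<0.00023$, $\mu<0.0046$, and $\kappa<1.005$;
  \item $N\cdot1.03^{-\alpha}\le0.04$;
  \item $\kappa^{\alpha}<1.74$;
  \item $0.96^{1/\alpha}\ge1-2\delta$.
\end{enumerate}
\end{property}

\begin{proof}
Since $N\ge1$, we have $\delta\le1/(1360\ln25)<0.00023$, and (a) follows.
Condition (b) follows from $34\ln1.03>1$.
Since $\kappa\le1+22\delta$, we have $\kappa^\alpha\le e^{0.55}<1.74$.
Finally, $0.96^{1/\alpha}\ge1+(\ln0.96)/\alpha\ge1-0.05/\alpha=1-2\delta$.
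\qed
\end{proof}

\subsection{Replies to One Facility}\label{ssec_one}

Think of a facility near the center of a ball,
and of a captured coalition that has a customer in this ball.
The next lemma says that the coalition is at most slightly larger than the ball.
If it is also at most slightly smaller,
the picture is almost that of the example above:
the customer lies roughly halfway between the two centers.

\begin{lemma}\label{lem_one}
Let $o\in\Rd$ and $s>0$, and let $x$ satisfy $\|x-o\|\le\mu s$.
Suppose that a point captures a coalition $U$ from $x$,
and that $v\in U$ satisfies $\|v-o\|\le s$.
Then $r(U)\le\kappa s$.
If moreover $r(U)\ge(1-2\delta)s$, the following statements hold:
\begin{enumerate}[(a)]
  \item $\|v-x\|>(1-3\delta)s$;
  \item $\|c(U)-o\|\ge1.88\,s$;
  \item $\|2(v-o)-(c(U)-o)\|\le0.33\,s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By translating and scaling, assume that $o=0$ and $s=1$.
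We use the notation of Lemma \ref{lem_basic}.
Its parts (a) and (b) give
\[
  (1-\delta)\,r\le(1-\delta)\,t<\|v-x\|\le1+\mu ,
\]
so $r\le t<\kappa$.
Suppose from now on that $r\ge1-2\delta$.
Then the same inequalities give $\|v-x\|>(1-\delta)(1-2\delta)>1-3\delta$, which is (a).

By Property \ref{pro_numbers}(a), we have $0.99954<r\le t<1.005$.
Consequently,
\[
  \|a-c\|\le\sqrt{1.005^2-0.99954^2}<0.105
  \quad\text{and}\quad
  \|a-x\|=\rho t>1.998 .
\]
Since $\|x\|<0.005$, we obtain $\|c\|>1.998-0.105-0.005>1.88$, which is (b).

Both $\|v-x\|$ and $\|v-a\|$ are less than $1.005$.
By the parallelogram law,
\begin{align*}
  \|2v-x-a\|^2&=2\|v-x\|^2+2\|v-a\|^2-\|a-x\|^2\\
              &<4\cdot1.005^2-1.998^2<0.22^2 .
\end{align*}
Thus $\|2v-c\|\le\|2v-x-a\|+\|x\|+\|a-c\|<0.33$, which is (c).
\qed
\end{proof}

\subsection{Replies to Two Facilities}\label{ssec_two}

The argument of Subsection \ref{ssec_previous} protects each coalition by a single facility.
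We need in addition that two facilities can protect a coalition together,
because the follower has to beat both of them from the same point.

\begin{lemma}\label{lem_two}
Suppose that a point $y$ captures a coalition $U$ from both $x$ and $x'$,
and that each of $x$ and $x'$ is within distance $1.03(1+\mu)\,r(U)$ of some customer in $U$.
Then $\|x-x'\|<1.61\,r(U)$.
\end{lemma}

\begin{proof}
Let $c=c(U)$ and $r=r(U)$.
Let $(a,t)$ and $(a',t')$ be given by \eqref{eq_apollonius} for $x$ and $x'$, respectively.
By Lemma \ref{lem_basic}(b), both $t$ and $t'$ are less than $1.03\,\kappa r<1.0352\,r$.
By Lemma \ref{lem_basic}(a), both $a$ and $a'$ are then within distance
$\sqrt{1.0352^2-1}\;r<0.268\,r$ of $c$.
As the two centers are defined by the same point $y$, we have
\[
  \|x-x'\|=(\rho^2-1)\,\|a-a'\|<3\cdot2\cdot0.268\,r<1.61\,r ,
\]
as claimed.
\qed
\end{proof}

\section{Proportional Solutions in Euclidean Spaces}\label{sec_global}

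In this section, we prove the two new bounds.
Subsection \ref{ssec_packing} replaces the greedy selection by an optimal packing.
Subsection \ref{ssec_locate} shows that the dangerous replies to each element of this packing
lie in a narrow cone, and locates the facilities accordingly.
Subsection \ref{ssec_lower} gives the lower bound.

\subsection{Packing the Coalitions}\label{ssec_packing}

When $\varepsilon>0$, a selected coalition can give up some of its customers
and still have weight greater than $Q$.
To make use of this, we define a \emph{group} to be a pair $G=(U,S)$,
where $U$ is a coalition and $S\subseteq U$ satisfies $W(S)>Q$.
The customers in $S$ are the \emph{members} of $G$.
Its center and radius are $c(G)=c(U)$ and $r(G)=r(U)$, whatever $S$ is.
Its \emph{value} is $h(S)\,r(G)^{-\alpha}$, where
\[
  h(S)=\min\Bigl\{1,\frac{W(S)-Q}{\varepsilon Q}\Bigr\}
\]
if $\varepsilon>0$, and $h(S)=1$ if $\varepsilon=0$.
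We identify a coalition $U$ with the group $(U,U)$, whose value is $r(U)^{-\alpha}$.
For $\varepsilon=0$, there are no other groups.

Two groups $G$ and $G'$ are \emph{close} if their radii differ by a factor of at most $2$ and
\[
  \|c(G)-c(G')\|<\tfrac53\min\{r(G),r(G')\}.
\]
They \emph{conflict} if they are close or have a common member.
A \emph{packing} is a set of groups of which no two conflict,
and its value is the sum of the values of its groups.
By Property \ref{pro_budget}, a packing has at most $k-|V_0|$ groups.

Consider a packing and a coalition $U$.
A group $G$ of the packing is a \emph{neighbor} of $U$ if it has a member in $U$.
The neighbor is \emph{large} if $r(G)>1.03\,r(U)$, and \emph{small} otherwise.
To \emph{trim} the packing by $U$, we delete the customers of $U$
from the member sets of all large neighbors,
and discard each group whose remaining members have weight at most $Q$.
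The result is again a packing, because no center or radius changes.
The following lemma shows that trimming costs only a small part of the value of $U$.

\begin{lemma}\label{lem_trim}
Trimming a packing by a coalition $U$ decreases its value by at most $0.04\,r(U)^{-\alpha}$.
\end{lemma}

\begin{proof}
Let $r=r(U)$ and $z=(1.03\,r)^{-\alpha}$.
By Property \ref{pro_numbers}(b), it suffices to bound the decrease by $Nz$.
We do so for each of the three terms in the definition of $N$.

First, there are at most $k$ large neighbors, and each has value at most $z$.
So the decrease is at most $kz$.

Second, for an integer $j\ge0$, let $s_j=2^j\cdot1.03\,r$,
and consider the neighbors with radii in $(s_j,2s_j]$.
Their centers are within distance $r+2s_j\le3s_j$ of $c(U)$.
No two of them are close, so the open balls of radius $5s_j/6$
around their centers are disjoint.
By comparing volumes, there are at most $(1+18/5)^d<5^d$ such neighbors.
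The total value of all large neighbors is thus at most
$5^dz\sum_{j\ge0}2^{-j\alpha}\le2\cdot5^dz$.

Third, suppose that $\varepsilon>0$.
A large neighbor with member set $S$ loses value at most
$z\min\{1,W(S\cap U)/(\varepsilon Q)\}$, whether or not it is discarded.
Fix a customer $u\in U$.
At most one neighbor has $u$ as a member, and it loses at most $z$.
The other neighbors meet $U$ in disjoint subsets of $U\setminus\{u\}$,
and $W(U\setminus\{u\})\le(1+\varepsilon)Q$ by the minimality of $U$.
Together they lose at most $(1+1/\varepsilon)z$.
Hence the decrease is at most $(2+1/\varepsilon)z$.
\qed
\end{proof}

\subsection{Locating the Facilities}\label{ssec_locate}

There are finitely many packings, and we fix one of maximum value, denoted by $\Pk$.
From now on, neighbors are taken with respect to $\Pk$.
We say that a coalition $U$ \emph{threatens} a group $G\in\Pk$ if
\begin{enumerate}[(T1)]
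  \item $G$ is the only small neighbor of $U$, and no group of $\Pk$ is close to $U$;
  \item $r(U)\le\kappa\,r(G)$;
  \item $\|c(U)-c(G)\|\ge1.88\,r(G)$.
\end{enumerate}
These conditions depend only on $\Pk$, and not on where the facilities will be opened.
The next lemma provides our counterpart of the wedge in \cite{Yu}:
the threats to a group cannot surround it.

\begin{lemma}\label{lem_wedge}
Suppose that $U$ and $U'$ both threaten $G\in\Pk$,
and let $e$ be the unit vector in the direction of $c(U)-c(G)$. Then
\[
   \langle c(U')-c(G),\,e\rangle\ge0.8\,r(G).
\]
\end{lemma}

\begin{proof}
We first claim that $U$ and $U'$ conflict, which is trivial if $U=U'$.
Suppose that they do not.
Remove $G$ from $\Pk$, trim the remaining packing by $U$ and then by $U'$,
and insert $U$ and $U'$.
By (T1), the result is a packing.
By Lemma \ref{lem_trim}, (T2), and Property \ref{pro_numbers}(c),
its value exceeds that of $\Pk$ by at least
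\[
  0.96\bigl(r(U)^{-\alpha}+r(U')^{-\alpha}\bigr)-r(G)^{-\alpha}
  \ge\Bigl(\frac{1.92}{1.74}-1\Bigr)r(G)^{-\alpha}>0 .
\]
This contradicts the choice of $\Pk$, so the claim holds.

Now assume that $c(G)=0$ and $r(G)=1$, and write $c=c(U)$ and $c'=c(U')$.
Either kind of conflict implies $\|c-c'\|\le r(U)+r(U')\le2\kappa<2.01$.
By (T3), we have $\|c\|\ge1.88$ and $\|c'\|^2-\|c-c'\|^2>1.88^2-2.01^2>-0.51$.
Therefore
\[
  \langle c',e\rangle=\frac{\|c\|^2+\|c'\|^2-\|c-c'\|^2}{2\|c\|}
  >\frac12\Bigl(1.88-\frac{0.51}{1.88}\Bigr)>0.8 ,
\]
which proves the lemma.
\qed
\end{proof}

We can now describe the leader's solution $X$.
\begin{enumerate}
  \item Open a facility at each customer in $V_0$.
  \item For each $G\in\Pk$ that is threatened, pick any coalition $U_G$ threatening it,
        and let $e_G$ be the unit vector in the direction of $c(U_G)-c(G)$.
        For every other $G\in\Pk$, let $e_G=0$.
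  \item For each $G\in\Pk$, open a facility at $x_G=c(G)+\mu\,r(G)\,e_G$.
\end{enumerate}
At most $k$ facilities are opened.
It remains to show that no coalition is captured from $X$.
We first prove that only threats need to be considered.

\begin{lemma}\label{lem_threat}
If a point captures a coalition $U$ from $X$,
then $U$ threatens some group $G\in\Pk$ with $r(U)\ge(1-2\delta)\,r(G)$.
\end{lemma}

\begin{proof}
Let $r=r(U)$.
For any $G\in\Pk$ with $r(G)\le2r$, applying Lemma \ref{lem_basic}(c) to $x_G$ gives
\[
  \|c(U)-c(G)\|\ge\bigl(\sqrt{\rho^2-1}-2\mu\bigr)r>1.72\,r>\tfrac53\,r .
\]
So no group of $\Pk$ is close to $U$.

Next, we show that $U$ has exactly one small neighbor.
If it had none, we could trim $\Pk$ by $U$ and insert $U$.
By Lemma \ref{lem_trim}, this would give a packing of larger value.
Suppose instead that it has two small neighbors $G$ and $G'$.
Applying the first assertion of Lemma \ref{lem_one}
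with $o=c(G)$, $s=r(G)$, and $x=x_G$, we get $r/\kappa\le r(G)\le1.03\,r$.
The same holds for $G'$.
The two radii thus differ by a factor less than $2$.
Since $G$ and $G'$ are not close,
\[
  \|x_G-x_{G'}\|\ge\frac{5r}{3\kappa}-2\mu\cdot1.03\,r>1.64\,r .
\]
On the other hand, $x_G$ is within distance $(1+\mu)\,r(G)\le1.03(1+\mu)\,r$
of a customer in $U$, and so is $x_{G'}$.
Lemma \ref{lem_two} gives $\|x_G-x_{G'}\|<1.61\,r$, a contradiction.

Let $G$ be the unique small neighbor, so that (T1) holds.
Removing $G$, trimming by $U$, and inserting $U$ yields a packing.
Its value is not larger than that of $\Pk$, and hence
$0.96\,r^{-\alpha}\le r(G)^{-\alpha}$ by Lemma \ref{lem_trim}.
By Property \ref{pro_numbers}(d), it follows that $r\ge(1-2\delta)\,r(G)$.
Lemma \ref{lem_one}, again with $o=c(G)$, $s=r(G)$, and $x=x_G$, now gives (T2) and (T3).
\qed
\end{proof}

The move in Step 3 was aimed at a single threat.
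By Lemma \ref{lem_wedge}, it defeats all the others as well.

\begin{lemma}\label{lem_safe}
No point captures a coalition from $X$.
\end{lemma}

\begin{proof}
Suppose that a coalition $U$ is captured, and let $G$ be given by Lemma \ref{lem_threat}.
Assume that $c(G)=0$ and $r(G)=1$.
Since $G$ is threatened, $e_G$ is a unit vector and $x_G=\mu e_G$.
Let $v\in U$ be a member of $G$, so that $\|v\|\le1$.

By Lemma \ref{lem_wedge}, we have $\langle c(U),e_G\rangle\ge0.8$.
By Lemma \ref{lem_one}(c), we have $\|2v-c(U)\|\le0.33$.
Together they give $\langle v,e_G\rangle\ge(0.8-0.33)/2>0.23$.
Thus
\[
  \|v-x_G\|^2\le1-0.46\,\mu+\mu^2=1-9.2\,\delta+400\,\delta^2<1-6\delta<(1-3\delta)^2 ,
\]
which contradicts Lemma \ref{lem_one}(a).
\qed
\end{proof}

A set of customers captured from $X$ avoids $V_0$,
so it contains a coalition whenever its weight exceeds $(1+\varepsilon)Q$.
After adding arbitrary facilities to $X$ until there are $k$,
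we obtain the following theorem.

\begin{theorem}\label{thm_upper}
Let $d,k\ge1$ and $\varepsilon\ge0$, and let
\[
  \rho=2-\frac{1}{1360\ln(25N)},\qquad\text{where }
  N=\min\Bigl\{k,\;2\cdot5^d,\;2+\frac1\varepsilon\Bigr\}.
\]
For every finite weighted set $V\subset\Rd$, there is a set $X\subset\Rd$ of $k$ facilities with
$W^*_\rho(X)\le(1+\varepsilon)\,W(V)/(k+1)$.
\end{theorem}

\subsection{A Lower Bound on the Plane}\label{ssec_lower}

In this subsection, $\rho>1$ is again arbitrary.
The lower bound in \cite{Micha} comes from an equilateral triangle
that is served by only one facility.
We use a regular pentagon that is served by only two.
Let $\phi=(1+\sqrt5)/2$, so that $(1+\phi)/2=(3+\sqrt5)/4$.

\begin{lemma}\label{lem_pentagon}
Let $v_0,\dots,v_4$ be, in cyclic order, the vertices of
a regular pentagon of side length $1$ in $\Rd$.
Let $X\subset\Rd$ consist of one or two points,
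and let $\ell_i$ be the distance from $v_i$ to $X$.
Then $\ell_i+\ell_{i+1}\ge(1+\phi)/2$ for some $i$, with indices modulo $5$.
\end{lemma}

\begin{proof}
Assign each vertex to a nearest point of $X$.
If $v_i$ and $v_j$ are assigned to the same point, then $\ell_i+\ell_j\ge\|v_i-v_j\|$.
This distance is $1$ for a side and $\phi$ for a diagonal.
Up to symmetry, there are three cases.
\begin{description}
  \item[Case (1):] The vertices $v_0,v_1,v_2,v_3$ are assigned to the same point.
     Then $\ell_0+\ell_2\ge\phi$ and $\ell_1+\ell_3\ge\phi$,
     so $(\ell_0+\ell_1)+(\ell_2+\ell_3)\ge2\phi$.
  \item[Case (2):] The two classes are $\{v_0,v_1,v_2\}$ and $\{v_3,v_4\}$.
     Then $\ell_0+\ell_2\ge\phi$ and $\ell_3+\ell_4\ge1$,
     so $(\ell_2+\ell_3)+(\ell_4+\ell_0)\ge1+\phi$.
  \item[Case (3):] The two classes are $\{v_0,v_1,v_3\}$ and $\{v_2,v_4\}$.
     Then $\ell_0+\ell_3\ge\phi$ and $\ell_2+\ell_4\ge\phi$,
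     so $(\ell_2+\ell_3)+(\ell_4+\ell_0)\ge2\phi$.
\end{description}
In each case, one of the two bracketed sums is at least $(1+\phi)/2$.
\qed
\end{proof}

\begin{lemma}\label{lem_lower}
Let $d\ge2$, $m\ge1$, and $k=3m-1$.
There is a set of $5m$ customers of weight $1$ in a plane of $\Rd$ such that
$W^*_\rho(X)\ge2$ for every set $X\subset\Rd$ of $k$ facilities
and every $\rho$ with $1<\rho<(1+\phi)/2$.
\end{lemma}

\begin{proof}
Place the customers at the vertices of $m$ regular pentagons of side length $1$,
at mutual distances greater than $4$.
Suppose that $W^*_\rho(X)<2$.

Let $u$ and $v$ be adjacent vertices of a pentagon,
at distances $\ell_u$ and $\ell_v$ from $X$.
We claim that $\ell_u+\ell_v\le\rho$.
If one of the two distances is $0$, the other is at most $1$, and the claim holds.
Otherwise, let $y$ be the point of the segment $uv$ with
$\|u-y\|=\ell_u/(\ell_u+\ell_v)$.
If $\ell_u+\ell_v>\rho$, then $y$ would capture both $u$ and $v$.
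This proves the claim.

In particular, every customer is within distance $2$ of its nearest facility,
so no facility is nearest to customers of two different pentagons.
Since $k<3m$, some pentagon is served by at most two facilities.
For this pentagon, Lemma \ref{lem_pentagon} contradicts the claim.
\qed
\end{proof}

In these instances, the captured weight $2$ equals $\frac65Q$.
So the lower bound applies to the goal of Theorem \ref{thm_upper}
for every $\varepsilon<1/5$.
For $m=2$, we have $k=5$ and $W(V)/k=2$, and hence no solution is $\rho$-proportional.
For the upper bound, we apply Theorem \ref{thm_upper} with $\varepsilon=0$,
and note that $1360\ln(50\cdot5^d)\le5000\,d$ for $d\ge2$.
This gives the result announced in the introduction.

\begin{theorem}\label{thm_main}
For every $d\ge2$, we have $(3+\sqrt5)/4\le\rho_d\le2-1/(5000\,d)$.
\end{theorem}

\section{Concluding Remarks}\label{sec_conclusion}

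In this paper, we treated proportional clustering as a leader-follower location problem,
and showed that the optimal factor lies strictly between $2/\sqrt3$ and $2$
in every Euclidean space of dimension at least two.
The upper bound combines a study of the directions of the follower's replies
with an exchange argument, which guarantees that
the dangerous directions never surround a facility.

Three questions remain open.
The first is the exact value of $\rho_d$, already for $d=2$.
We have not optimized the constants,
but the present argument is tailored to factors close to $2$.
The second is whether $\sup_d\rho_d<2$.
By Theorem \ref{thm_upper}, instances that force a factor tending to $2$
must have both $d$ and $k$ tending to infinity,
and cannot tolerate any fixed relative increase of the follower's allowed share.
The dependence on these parameters enters only through Lemma \ref{lem_trim}.
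Finally, our construction starts from a packing of maximum value,
and we do not know whether a factor below $2$ can be attained
in polynomial time when $d$ is fixed and $k$ is part of the input.

\end{document}
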